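\documentclass[11pt,reqno]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}
\calclayout

\theoremstyle{plain}
\newtheorem{proposition}{Proposition}[section]
\newtheorem{lemma}[proposition]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[proposition]{Remark}
\numberwithin{equation}{section}

\renewcommand{\leq}{\leqslant}
\renewcommand{\geq}{\geqslant}
\renewcommand{\Re}{\operatorname{Re}}
\newcommand{\av}[1]{\left\langle #1\right\rangle}
\newcommand{\ta}{\tilde{\alpha}}

\begin{document}

\title[Loop equations from one integration by parts]{Loop equations and
large $N$ expansions for the Laguerre and Jacobi $\beta$ ensembles from one
integration by parts}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Forrester, Rahman and Witte obtained the hierarchies of loop equations for the
Laguerre and Jacobi $\beta$ ensembles from several integrations by parts,
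followed by an induction over subsets. We show that both hierarchies are Taylor
coefficients of a single identity, which is proved by reading off the poles of a
rational function. The proof holds for all $\beta>0$ and all exponents greater
than $-1$. With another test function, the same identity bounds the fluctuations
of the resolvent. This gives an elementary proof that the correlators have $1/N$
expansions, hard edges included.
\end{abstract}

\maketitle

\section{Introduction}\label{s1}

Sample covariance matrices in statistics, and transmission matrices in quantum
transport, lead to eigenvalue probability density functions (PDFs) of the form
\begin{equation}\label{pdf}
p(\lambda_1,\ldots,\lambda_N)=\frac1{C_N}\prod_{l=1}^N w(\lambda_l)
\prod_{1\leq j<k\leq N}|\lambda_k-\lambda_j|^\beta,\qquad\lambda_l\in I;
\end{equation}
see \cite{Fo10}. The weights that arise are
\begin{equation}\label{weights}
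w(x)=\begin{cases}
x^{\alpha_1}e^{-\nu x},&I=(0,\infty),\quad\text{Laguerre},\\
x^{\alpha_1}(1-x)^{\alpha_2},&I=(0,1),\quad\ \,\text{Jacobi}.
\end{cases}
\end{equation}
We allow any $\beta>0$ and $\alpha_1,\alpha_2>-1$. The parameter $\nu>0$ only
sets the scale, and its standard value is $1$.

The cumulants of the resolvent of \eqref{pdf}, called connected correlators, are
linked by a hierarchy of loop equations \cite{Mi83}, \cite{AJM90}. For the
weights \eqref{weights} the hierarchy contains no unknown quantity other than
the correlators. Its explicit form is the main result of Forrester, Rahman and
Witte \cite[Props.~3.4 and 4.4]{FRW17}. Their proof follows Aomoto \cite{Ao87}
and assumes $\alpha_1,\alpha_2>0$. It uses two integrations by parts for the
Laguerre weight and three for the Jacobi weight, eliminates auxiliary averages
between them, and then passes from moments to cumulants by an induction over
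subsets.

The shortest complete derivation known to us of a connected hierarchy is that of
Borot and Guionnet \cite[Ths.~3.1 and 3.2]{BG13}. They expand a change of
variables to first order, evaluate the resulting single and double linear
statistics, write the potential term as a contour integral, and differentiate
with respect to the potential. The interval is assumed compact and the potential
holomorphic near it. To reach \eqref{weights} one must therefore adapt the
argument and then evaluate the potential term for each weight. For the hierarchy
in terms of moments, see \cite[App.~A]{BMP22} and \cite[\S5.1]{BSZ26}.

Here we replace these calculations by one observation: a certain quadratic
expression in the empirical resolvent has, as its partial fraction expansion,
the divergence of a vector field. Both hierarchies follow at once and in closed
form. No change of variables, symmetrisation of a double sum, contour integral,
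auxiliary average or induction is needed. The ingredients are not new, and our
contribution to this part is their combination. The comparison of poles is the
one in Stieltjes' electrostatic treatment of the classical polynomials
\cite[\S6.7]{Sz75}, used for Bethe roots in \cite[\S2.4]{EM09}; we apply it away
from equilibrium. In conformal field theory it expresses the fact that the
stress tensor acts on a screening current by a total derivative \cite{DF84}. In
the Jacobi case our vector field is that of \cite{BG13}. Generating cumulants by
an exponential tilt is the loop insertion method of \cite{AJM90} and
\cite{BG13}.

To solve the hierarchy, \cite{FRW17} quotes the existence of a $1/N$ expansion
from \cite{BG13}. The proof there uses equilibrium measures, large deviations of
the extreme eigenvalues, a priori concentration estimates and the inversion of
an integral operator. Moreover, its analyticity assumption
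\cite[Hyp.~1.1]{BG13} fails when a hard edge carries a fixed nonzero exponent.
(Expansions of individual moments are available by other methods \cite{DE06},
\cite{DP12}.) We prove the expansion directly from the same identity. The idea
of testing the loop equation against high powers of the resolvent is taken from
Bourgade, Mody and Pain \cite{BMP22}, who credit Lee and Schnelli \cite{LS18}.
The idea of improving an $O(1)$ bound by repeated use of the hierarchy is taken
from \cite{APS01} and \cite{BG13}. For the weights \eqref{weights}, the first
step reduces to the sign of a real part and the second to division by a nonzero
function.

Notation is fixed in \S\ref{s2}. The main result, Proposition~\ref{main}, is
proved in \S\ref{s3}. In \S\ref{s4} we establish the large $N$ expansion in all
the parameter regimes of \cite{FRW17}, derive the triangular system for its
coefficients, and solve for the first three. No result of the works cited above
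is used in the proofs.

\section{Resolvent, Connected Correlators and Pearson Pairs}\label{s2}

Let $\kappa=\beta/2$, let $\av{\,\cdot\,}$ denote the average with respect to
\eqref{pdf}, and let $\Omega=\mathbb C\setminus\bar I$. The empirical resolvent
and its connected correlators are
\begin{equation}\label{W}
G(x)=\sum_{j=1}^N\frac1{x-\lambda_j},\qquad
W_n(x_1,\ldots,x_n)=\frac{\partial^n}{\partial t_1\cdots\partial t_n}
\log\av{e^{\sum_k t_kG(x_k)}}\Big|_{t=0}.
\end{equation}
For $x$ in a compact subset of $\Omega$, $G(x)$ and its derivatives are bounded
on $I^N$. So we may differentiate under the average, and $W_n$ is symmetric and
holomorphic on $\Omega^n$. Expanding the logarithm gives the usual sum over set
partitions $\pi$ of $\{1,\ldots,n\}$,
\begin{equation}\label{part}
W_n(x_1,\ldots,x_n)=\sum_\pi(-1)^{|\pi|-1}(|\pi|-1)!
\prod_{B\in\pi}\Big\langle\prod_{k\in B}G(x_k)\Big\rangle,
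\end{equation}
which is the definition of $\overline W_n$ in \cite{FRW17}.

Both weights satisfy a Pearson equation $(\sigma w)'=\tau w$, with $\sigma w$
vanishing at the ends of $I$. The polynomials $\sigma,\tau$ and the associated
constant
\begin{equation}\label{A}
A_N=-N\tau'-\tfrac12N\big(\kappa(N-1)-1\big)\sigma''
\end{equation}
are as follows.
\[
\begin{array}{l|ccc}
&\sigma(x)&\tau(x)&A_N\\ \hline
\text{Laguerre}&x&\alpha_1+1-\nu x&N\nu\\
\text{Jacobi}&x(1-x)&\alpha_1+1-(\alpha_1+\alpha_2+2)x
&(\alpha_1+\alpha_2+1)N+\kappa N(N-1)
\end{array}
\]
For $f$ holomorphic on $\Omega$ we write
\begin{equation}\label{Delta}
\Delta_zf(x)=\frac1{\sigma(x)}\,\frac{\partial}{\partial z}\,
\frac{\sigma(x)f(x)-\sigma(z)f(z)}{x-z},
\end{equation}
the singularity at $z=x$ being removable. On a function of several variables,
$\Delta_z$ acts on the first. Finally, $\chi_E$ is $1$ if $E$ holds and $0$
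otherwise.

\section{Loop Equations for the Laguerre and Jacobi $\beta$-Ensembles}\label{s3}

\subsection{Stieltjes' Method}\label{s3.1}

For $x\in\Omega$ define a random variable and a vector field on $I^N$ by
\begin{gather*}
T=\kappa G(x)^2+(\kappa-1)G'(x)+\frac{w'(x)}{w(x)}G(x)+\frac{A_N}{\sigma(x)},\\
D=\frac1{\sigma(x)}\sum_{j=1}^N\frac{\sigma(\lambda_j)}{x-\lambda_j}\,
\frac{\partial}{\partial\lambda_j}.
\end{gather*}

\begin{proposition}\label{ibp}
Let $F$ be a smooth function on $I^N$ which is bounded together with its first
derivatives, and let $z\in\Omega$. Then
\begin{equation}\label{key}
\av{TF+DF}=0,\qquad\text{and}\qquad D\,G(z)=\Delta_zG(x).
\end{equation}
\end{proposition}

\begin{proof}
Fix distinct $\lambda_j$. Since $\sigma w'/w=\tau-\sigma'$,
\[
\sigma T=\kappa\sigma\,(G^2+G')-(\sigma G)'+\tau G+A_N,\qquad
G^2+G'=\sum_{j\neq k}\frac1{(x-\lambda_j)(x-\lambda_k)}.
\]
Thus $\sigma T$ is rational in $x$, and by \eqref{A} it vanishes at infinity. It
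is therefore the sum of its principal parts:
\[
\sigma(x)T=\sum_{j}\bigg[\frac{\sigma(\lambda_j)}{(x-\lambda_j)^2}
+\frac1{x-\lambda_j}\bigg(\tau(\lambda_j)
+\sum_{k\neq j}\frac{\beta\,\sigma(\lambda_j)}{\lambda_j-\lambda_k}\bigg)\bigg]
=\frac1p\sum_j\frac{\partial}{\partial\lambda_j}
\frac{\sigma(\lambda_j)\,p}{x-\lambda_j}.
\]
Hence $\sigma(x)(TF+DF)\,p=\sum_j\partial_{\lambda_j}
\big(\sigma(\lambda_j)Fp/(x-\lambda_j)\big)$. Each summand is integrable on
$I^N$, as one sees by integrating first in $\lambda_j$: we have
$(\sigma w)'=\tau w$, the function $\sigma w$ times any polynomial is bounded,
and $|\lambda_j-\lambda_k|^{\beta-1}$ is locally integrable. Each summand has
integral zero, because the function being differentiated is absolutely
continuous in $\lambda_j$ and vanishes at the ends of $I$.

For the second assertion, sum
\[
\frac{\sigma(\lambda_j)}{(x-\lambda_j)(z-\lambda_j)}=\frac{\sigma''}2
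-\frac1{x-z}\bigg(\frac{\sigma(x)}{x-\lambda_j}
-\frac{\sigma(z)}{z-\lambda_j}\bigg)
\]
over $j$ and apply $-\partial/\partial z$.
\end{proof}

\subsection{The Hierarchy for $\{W_n\}$}\label{s3.2}

Let $J=(x_2,\ldots,x_n)$, which is empty for $n=1$, and put
\[
Q_n[W]=W_{n+1}(x,x,J)+\sum_{K\subseteq J}W_{|K|+1}(x,K)\,
W_{n-|K|}(x,J\setminus K).
\]

\begin{proposition}\label{main}
For all $N,n\geq1$ and $x,x_2,\ldots,x_n\in\Omega$,
\begin{multline}\label{loop}
0=\kappa Q_n[W]+\bigg[(\kappa-1)\frac{\partial}{\partial x}
+\frac{w'(x)}{w(x)}\bigg]W_n(x,J)\\
+\chi_{n=1}\frac{A_N}{\sigma(x)}
+\sum_{k=2}^n\Delta_{x_k}W_{n-1}(x,J\setminus x_k).
\end{multline}
\end{proposition}

\begin{proof}
Take $F=\exp\sum_{k=2}^nt_kG(x_k)$ in \eqref{key}, with $t$ near $0$, and divide
by $\av F$. Writing $\av X_t=\av{XF}/\av F$ and $G=G(x)$, we get
\begin{multline}\label{tilt}
0=\kappa\big(\av{G^2}_t-\av G_t^2\big)+\kappa\av G_t^2
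+\bigg[(\kappa-1)\frac{\partial}{\partial x}+\frac{w'(x)}{w(x)}\bigg]\av G_t\\
+\frac{A_N}{\sigma(x)}+\sum_{k=2}^nt_k\av{\Delta_{x_k}G}_t.
\end{multline}
Now $\av G_t$ and $\av{G^2}_t-\av G_t^2$ are the first two derivatives of
$\log\av{e^{sG}F}$ at $s=0$. So, by \eqref{W}, the coefficients of
$\prod_{x_k\in K}t_k$ in them are $W_{|K|+1}(x,K)$ and $W_{|K|+2}(x,x,K)$
respectively. The coefficient of $t_2\cdots t_n$ in \eqref{tilt} is then
\eqref{loop}. In the $k$th term of the last sum, the prefactor $t_k$ lets us set
$t_k=0$ in $F$, after which $\Delta_{x_k}$ commutes with the average.
\end{proof}

This completes the derivation. To put \eqref{loop} in the form printed in
\cite{FRW17}, note that
\[
\frac{\sigma(x)-\sigma(z)}{\sigma(x)(x-z)}=\frac1x\quad\text{(Laguerre)},\qquad
\frac{\sigma(x)-\sigma(z)}{\sigma(x)(x-z)}=\frac1x-\frac z{x(1-x)}
\quad\text{(Jacobi)},
\]
and set
\[
E_n=\sum_{k=2}^n\frac{\partial}{\partial x_k}\bigg\{
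\frac{W_{n-1}(x,J\setminus x_k)-W_{n-1}(J)}{x-x_k}+\frac1xW_{n-1}(J)\bigg\}.
\]
For the Laguerre weight with $\nu=1$, \eqref{loop} reads
\begin{equation}\label{loopL}
0=\bigg[(\kappa-1)\frac{\partial}{\partial x}+\frac{\alpha_1}x-1\bigg]W_n(x,J)
+\chi_{n=1}\frac Nx+E_n+\kappa Q_n[W].
\end{equation}
For the Jacobi weight it reads
\begin{align}
0&=\bigg[(\kappa-1)\frac{\partial}{\partial x}+\frac{\alpha_1}x
-\frac{\alpha_2}{1-x}\bigg]W_n(x,J)
+\chi_{n=1}\frac{(\alpha_1+\alpha_2+1)N+\kappa N(N-1)}{x(1-x)}\nonumber\\
&\quad-\frac{\chi_{n\neq1}}{x(1-x)}\bigg(n-1
+\sum_{k=2}^nx_k\frac{\partial}{\partial x_k}\bigg)W_{n-1}(J)
+E_n+\kappa Q_n[W].\label{loopJ}
\end{align}
These are \cite[Props.~3.4 and 4.4]{FRW17}, now for all $\alpha_1,\alpha_2>-1$.

\begin{remark}
The same proof applies to the Gaussian weight $e^{-x^2}$ on $I=\mathbb R$, with
$\sigma=1$, $\tau=-2x$ and $A_N=2N$.
\end{remark}

\section{Large $N$ Expansion of the Correlators}\label{s4}

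\subsection{Global Scaling and the Choice of Branch}\label{s4.1}

Fix $\beta$, and let
\[
\alpha_i=\ta_iN\kappa+\delta_i,
\]
where $\ta_i\geq0$ and $\delta_i\in\mathbb R$ are fixed, and $\delta_i>-1$ if
$\ta_i=0$. We take $N$ large enough that $\alpha_i>-1$. In the Laguerre case we
set $\nu=N\kappa$, which is the global scaling of the eigenvalues. This covers
every regime treated in \cite{FRW17}. We then have
\[
w'/w=N\kappa v+d,\qquad A_N=N^2\kappa c_0+Nc_1,
\]
with $v,d,c_0,c_1$ as in the following table. The table also specifies a branch
$\zeta$ of $\sqrt{-\sigma}$ on $\Omega$; the roots shown are principal.
\[
\renewcommand{\arraystretch}{1.4}
\begin{array}{l|ccccc}
&v(x)&d(x)&c_0&c_1&\zeta(x)\\ \hline
\text{Laguerre}&\frac{\ta_1}x-1&\frac{\delta_1}x&1&0&-\sqrt{-x}\\
\text{Jacobi}&\frac{\ta_1}x+\frac{\ta_2}{x-1}
&\frac{\delta_1}x+\frac{\delta_2}{x-1}
&1+\ta_1+\ta_2&\delta_1+\delta_2+1-\kappa&x\sqrt{1-1/x}
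\end{array}
\]

\begin{lemma}\label{sign}
On $\Omega$ we have $\Re(\zeta G)>0$ and $\Re(\zeta v)\geq0$. The function
$y=\zeta^{-1}\sqrt{\zeta^2v^2+4c_0}$, with the principal root, is holomorphic on
$\Omega$ and satisfies $\Re(\zeta y)>0$.
\end{lemma}

\begin{proof}
Let $s=\sqrt{-x}$ (Laguerre) or $s=\sqrt{1-1/x}$ (Jacobi), so that $\Re s>0$.
Then $(x-\lambda)/\zeta$ equals $s+\lambda/s$ or $(1-\lambda)/s+\lambda s$
respectively. Hence $\Re\big(\zeta/(x-\lambda)\big)>0$ for all
$\lambda\in\bar I$. In the Laguerre case we also have $\Re(-\zeta)>0$. It
follows that $\Re(\zeta G)>0$, and that $\Re(\zeta v)>0$ unless $v\equiv0$. In
either case $\zeta^2v^2+4c_0\notin(-\infty,0]$.
\end{proof}

Define
\[
m=\tfrac12(y-v),\qquad Z=G-Nm.
\]
Since $y^2=v^2-4c_0/\sigma$, we have $m^2+vm+c_0/\sigma=0$, and therefore
\begin{equation}\label{factor}
T=\kappa Z(Z+Ny)+(\kappa-1)G'+dG+Nc_1/\sigma.
\end{equation}
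As $Z+Ny=G+\frac N2(v+y)$, Lemma~\ref{sign} shows that for every configuration
of the eigenvalues
\begin{equation}\label{lower}
\Re\big(\zeta\,(Z+Ny)\big)\geq\tfrac N2\Re(\zeta y)>0.
\end{equation}

\subsection{Existence of the Expansion}\label{s4.2}

From now on, all $O$ estimates are as $N\to\infty$ and are uniform on compact
subsets of $\Omega$ or $\Omega^n$.

\begin{proposition}\label{bounded}
For each integer $q\geq1$ we have $\av{|Z(x)|^{2q}}=O(1)$.
\end{proposition}

\begin{proof}
Take $F=Z^{q-1}\bar Z^q$ in \eqref{key}, where $Z=Z(x)$. The quantities $G(x)$,
$G'(x)$, $DZ=D\,G(x)$ and $D\bar Z=D\,G(\bar x)$ are sums of $N$ terms, each
bounded uniformly in the eigenvalues. So \eqref{factor} gives
\[
\av{|Z|^{2q}(Z+Ny)}=O(N)\av{|Z|^{2q-1}+|Z|^{2q-2}}.
\]
Multiply by $\zeta$, take real parts, and use \eqref{lower}. With
$M=\av{|Z|^{2q}}^{1/(2q)}$, which is finite, H\"older's inequality gives
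$M^{2q}\leq C(M^{2q-1}+M^{2q-2})$ with $C=O(1)$. Hence $M=O(1)$.
\end{proof}

\begin{proposition}\label{expansion}
There are functions $W_n^l$, holomorphic on $\Omega^n$ and independent of $N$,
with $W_1^0=m$, such that for all $n\geq1$ and $L\geq0$
\begin{equation}\label{exp}
W_n=N^{2-n}\kappa^{1-n}\bigg(\sum_{l=0}^{L-1}
\frac{W_n^l}{(N\sqrt\kappa)^l}+O(N^{-L})\bigg).
\end{equation}
\end{proposition}

\begin{proof}
Let $V_1=W_1-Nm$, and $V_n=W_n$ for $n\geq2$. These are the cumulants of $Z$, so
they are given by \eqref{part} with $Z$ in place of $G$. By
Proposition~\ref{bounded} and H\"older's inequality, $V_n=O(1)$ for each $n$.
Substituting $W_1=Nm+V_1$ in \eqref{loop} gives
\begin{equation}\label{fixed}
-\kappa\,y(x)\,V_n(x,J)=S_n+N^{-1}\Phi_n,
\end{equation}
where $S_1=(\kappa-1)m'+dm+c_1/\sigma$, $S_2=\Delta_{x_2}m$, $S_n=0$ for
$n\geq3$, and
\[
\Phi_n=\kappa Q_n[V]+\bigg[(\kappa-1)\frac{\partial}{\partial x}+d(x)\bigg]
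V_n(x,J)+\sum_{k=2}^n\Delta_{x_k}V_{n-1}(x,J\setminus x_k).
\]
The operations forming $\Phi_n$ do not involve $N$, and by Cauchy's formula they
preserve locally uniform bounds on holomorphic functions. Also $y$ has no zeros
in $\Omega$.

Suppose that every $V_n$ has the form $\sum_{r<L}V_{n,r}N^{-r}+O(N^{-L})$, with
holomorphic coefficients independent of $N$. We have just seen that this holds
for $L=0$. Then every $\Phi_n$ has the same form, and by \eqref{fixed} every
$V_n$ has this form with $L+1$ in place of $L$. So the $V_n$ have expansions to
all orders.

It remains to show that $V_{n,r}\neq0$ implies $r\geq n-2$. For $r=0$ this holds
because $S_n=0$ for $n\geq3$. Let $r\geq1$ and assume the claim for smaller $r$.
If $V_{n,r}\neq0$, then the coefficient of $N^{-(r-1)}$ in $\Phi_n$ is nonzero.
Each of its terms involves either one $V_{a,r-1}$ with $a\geq n-1$, or a product
$V_{a,i}V_{b,j}$ with $a+b=n+1$ and $i+j=r-1$. In both cases a nonzero term
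requires $r-1\geq n-3$.
\end{proof}

\subsection{A Triangular System for $\{W_n^l\}$}\label{s4.3}

Put $h=\sqrt\kappa-1/\sqrt\kappa$, and $W_n^l=0$ for $l<0$.

\begin{proposition}\label{triangular}
For $(n,l)\neq(1,0)$ we have
\begin{align}
-y(x)W_n^l(x,J)&=W_{n+1}^{l-2}(x,x,J)
+\sideset{}{'}\sum_{\substack{K\subseteq J\\0\leq i\leq l}}
W_{|K|+1}^i(x,K)\,W_{n-|K|}^{l-i}(x,J\setminus K)\nonumber\\
&\quad+\bigg[h\frac{\partial}{\partial x}+\frac{d(x)}{\sqrt\kappa}\bigg]
W_n^{l-1}(x,J)+\chi_{n=l=1}\frac{c_1}{\sqrt\kappa\,\sigma(x)}\nonumber\\
&\quad+\sum_{k=2}^n\Delta_{x_k}W_{n-1}^l(x,J\setminus x_k),\label{rec}
\end{align}
where the prime omits the two terms containing $W_1^0$. These equations
determine all the $W_n^l$ from $W_1^0=m$.
\end{proposition}

\begin{proof}
Insert \eqref{exp} in \eqref{loop}, divide by $N^{3-n}\kappa^{2-n}$, and take
the coefficient of $(N\sqrt\kappa)^{-l}$. The two omitted terms combine with
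$vW_n^l$ to give $(2m+v)W_n^l=yW_n^l$. Every $W_{n'}^{l'}$ on the right of
\eqref{rec} has $n'+l'<n+l$.
\end{proof}

This contains the systems of \cite[Props.~3.6, 3.13 and 4.5]{FRW17}. In the
Jacobi case that paper expands in powers of $1/(N\kappa)$, so its $W_n^l$ is
$\kappa^{l/2}$ times ours.

\subsection{Solving at Low Orders}\label{s4.4}

The function $(\sigma y)^2=(\sigma v)^2-4c_0\sigma$ is a quadratic polynomial.
Factorising it, and fixing the sign by letting $x\to-\infty$, gives
\[
\sigma y=-\gamma R,\qquad R(x)=\sqrt{(x-a)(x-b)}\sim x.
\]
In the Laguerre case $\gamma=1$ and $a,b=(\sqrt{1+\ta_1}\mp1)^2$. In the Jacobi
case
\[
\gamma=2+\ta_1+\ta_2,\qquad
a,b=\gamma^{-2}\Big(\sqrt{(1+\ta_1)c_0}\mp\sqrt{1+\ta_2}\Big)^2.
\]
The definition of $m$, and \eqref{rec} with $n=l=1$, now give
\[
W_1^0=m=-\frac v2-\frac{\gamma R}{2\sigma},\qquad
W_1^1=\frac1{\gamma R}\bigg(h\sigma m'+\frac{\sigma d\,m+c_1}{\sqrt\kappa}\bigg).
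\]
Since $\sigma v$ has degree at most one, $\Delta_zv=0$. So \eqref{rec} with
$n=2$, $l=0$ gives
\begin{align*}
W_2^0(x_1,x_2)&=-\frac1{2R(x_1)}\,\frac{\partial}{\partial x_2}\,
\frac{R(x_1)-R(x_2)}{x_1-x_2}\\
&=\frac{x_1x_2-\frac12(a+b)(x_1+x_2)+ab}{2(x_1-x_2)^2R(x_1)R(x_2)}
-\frac1{2(x_1-x_2)^2},
\end{align*}
which is the universal one-interval form of \cite{AJM90}, in all regimes at
once. Higher coefficients follow by iterating \eqref{rec}. We do not repeat the
tables of coefficients, smoothed densities and moments given in \cite{FRW17}.

\begin{thebibliography}{99}

\bibitem{APS01}
S.~Albeverio, L.~Pastur and M.~Shcherbina, \emph{On the $1/n$ expansion for some
unitary invariant ensembles of random matrices}, Commun. Math. Phys.
\textbf{224} (2001), 271--305.

\bibitem{AJM90}
J.~Ambj{\o}rn, J.~Jurkiewicz and Yu.~Makeenko, \emph{Multiloop correlators for
two-dimensional quantum gravity}, Phys. Lett. B \textbf{251} (1990), 517--524.

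\bibitem{Ao87}
K.~Aomoto, \emph{Jacobi polynomials associated with Selberg integrals}, SIAM J.
Math. Anal. \textbf{18} (1987), 545--549.

\bibitem{BG13}
G.~Borot and A.~Guionnet, \emph{Asymptotic expansion of $\beta$ matrix models in
the one-cut regime}, Commun. Math. Phys. \textbf{317} (2013), 447--483;
arXiv:1107.1167.

\bibitem{BMP22}
P.~Bourgade, K.~Mody and M.~Pain, \emph{Optimal local law and central limit
theorem for $\beta$-ensembles}, Commun. Math. Phys. \textbf{390} (2022),
1017--1079; arXiv:2103.06841.

\bibitem{BSZ26}
P.~Bourgade, M.~Sodin and O.~Zeitouni, \emph{The Paley--Wiener excess and a
local law for the $\mathrm{Sine}_\beta$ process}, arXiv:2611.12602.

\bibitem{DF84}
Vl.S. Dotsenko and V.A. Fateev, \emph{Conformal algebra and multipoint
correlation functions in 2D statistical models}, Nucl. Phys. B \textbf{240}
(1984), 312--348.

\bibitem{DE06}
I.~Dumitriu and A.~Edelman, \emph{Global spectrum fluctuations for the
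$\beta$-Hermite and $\beta$-Laguerre ensembles via matrix models}, J. Math.
Phys. \textbf{47} (2006), 063302.

\bibitem{DP12}
I.~Dumitriu and E.~Paquette, \emph{Global fluctuations for linear statistics of
$\beta$-Jacobi ensembles}, Random Matrices Theory Appl. \textbf{1} (2012),
1250013.

\bibitem{EM09}
B.~Eynard and O.~Marchal, \emph{Topological expansion of the Bethe ansatz, and
non-commutative algebraic geometry}, J. High Energy Phys. \textbf{03} (2009),
094; arXiv:0809.3367.

\bibitem{Fo10}
P.J. Forrester, \emph{Log-gases and random matrices}, Princeton University
Press, Princeton, NJ, 2010.

\bibitem{FRW17}
P.J. Forrester, A.A. Rahman and N.S. Witte, \emph{Large $N$ expansions for the
Laguerre and Jacobi $\beta$ ensembles from the loop equations}, J. Math. Phys.
\textbf{58} (2017), 113303; arXiv:1707.04842.

\bibitem{LS18}
J.O. Lee and K.~Schnelli, \emph{Local law and Tracy--Widom limit for sparse
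random matrices}, Probab. Theory Relat. Fields \textbf{171} (2018), 543--616.

\bibitem{Mi83}
A.A. Migdal, \emph{Loop equations and $1/N$ expansion}, Phys. Rep. \textbf{102}
(1983), 199--290.

\bibitem{Sz75}
G.~Szeg\H{o}, \emph{Orthogonal polynomials}, 4th ed., American Mathematical
Society, Providence, RI, 1975.

\end{thebibliography}

\end{document}
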